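\documentclass[a4paper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Global existence and blow-up above the conjectured critical exponent for semilinear damped wave equations in Einstein--de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Palmieri's conjecture on the critical exponent $p_c$ for $u_{tt}-t^{-2k}\Delta u+\mu t^{-1}u_t=|u|^p$. We prove it in all dimensions $n\le9$, for every $k\in[0,1)$ and $\mu\ge0$, without symmetry assumptions. We disprove it in every dimension $n\ge11$, where arbitrarily small smooth data can create a singularity that focuses and destroys the solution. For $k=0$, we show that $p_c$ is the threshold for global existence in every dimension, and that global existence holds for all $p>p_c$ if and only if $n\le10$.
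\end{abstract}

\noindent\textbf{AMS Classification (2020)} Primary: 35B33, 35B44, 35L71; Secondary: 35L05, 46E35

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}u_{tt}-t^{-2k}\Delta u+\mu t^{-1}u_t=|u|^p,& x\in\R^n,\ t>1,\\
u(1,x)=\varepsilon u_0(x),\quad u_t(1,x)=\varepsilon u_1(x),& x\in\R^n,\end{cases}
\end{equation}
with $k\in[0,1)$, $\mu\ge0$ and $p>1$. The Einstein--de~Sitter model of \cite{GY} corresponds to $k=2/3$, $\mu=2$. Let $p_0$ be the positive root of
\begin{equation}\label{quad}
\left(\tfrac{n-1}2+\tfrac{\mu-k}{2(1-k)}\right)p^2-\left(\tfrac{n+1}2+\tfrac{\mu+3k}{2(1-k)}\right)p-1=0,
\end{equation}
with $p_0\doteq\infty$ if the leading coefficient is not positive, and put
\[
p_1\doteq1+\tfrac2{(1-k)n},\qquad p_c\doteq\max\{p_0,p_1\}.
\]
Palmieri \cite{Pal} proved blow-up for nonnegative nontrivial data and $1<p\le p_c$, except when $p=p_0$ and $k<\mu<2-k$. Similar results were obtained independently by Tsutaya and Wakasugi \cite{TW}. The exceptional case is covered, for classical solutions, in \cite{LPT}. It is conjectured in \cite{Pal} that this blow-up range is optimal, that is:
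\begin{quote}
$(\star)$ \emph{if $p>p_c$ and $u_0,u_1\in\mathcal C_0^\infty(\R^n)$, then \eqref{CP} has a global solution for all small $\varepsilon$.}
\end{quote}

The known existence results are partial, and most of them concern $k=0$. For large $\mu$ we refer to \cite{D15}, for $\mu=2$ to \cite{DLR}, for $n=1$ to \cite{D21}, and for $n=2$ to the series \cite{LWY}. For $n=3$, Li and Yin \cite{LY} recently settled the range $\mu\ge14/5$, and they list $\mu\in\{1\}\cup(2,14/5)$ as open. For $k>0$, global solutions under restrictions on the parameters are constructed in \cite{EM}; see also \cite{LG}. When $k=\mu=0$, $(\star)$ is the Strauss conjecture, proved in \cite{GLS} for $p\le\frac{n+3}{n-1}$. Larger powers are often quoted as settled by \cite{LS}, but in high dimensions that approach needs enough smoothness of the nonlinearity. We shall see that such a restriction cannot be removed.

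Let us describe the methods. For global existence we cut the light cone into dyadic cells and estimate the propagator from one cell to another. For one class of pairs of cells the damping is a perturbation. There we use either the conformal energy on hyperboloids (cf.\ \cite{MH,Tat}) or the Strichartz estimates of \cite{GLS,Har,Obe}, together with Klainerman's vector fields \cite{Kla}. For the remaining pairs the kernel is smooth and explicit. The nonlinear term is estimated up to the exact limit of its regularity. For blow-up we solve the radial equation sideways from the axis, and find that a solution cannot have a simple zero along an incoming characteristic. The closest earlier result in this direction is due to Pineau and Taylor \cite{PT}, who showed that a rough power can make a high-dimensional Schr\"odinger equation ill-posed in every Sobolev space.

\subsection{Notations}
We write $\phi_k(t)\doteq t^{1-k}/(1-k)$, $\Box\doteq\partial_t^2-\Delta$, and $B_R$ for the ball of radius $R$ centered at $0$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on fixed parameters, and $B^\sigma_{q,\infty}$ is the usual Besov space. We set
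\[
\gamma\doteq\frac{n-1}2-\frac2{p-1},\qquad p_*\doteq\max\Big\{p+1,\frac{(n+1)(p-1)}2\Big\}.
\]

\subsection{Main results}
\begin{definition}
A \emph{weak solution} on $[1,T)$ is a function $u\in L^p_\loc([1,T)\times\R^n)$ that satisfies \eqref{CP}, including the initial conditions, in the sense of distributions. It is a \emph{strong solution} if moreover $u\in L^{p_*}_\loc([1,T)\times\R^n)$.
\end{definition}
Strong solutions are unique (Lemma \ref{uniq}).

\begin{theorem}[Global existence]\label{T1}
Let $n\ge1$, $k\in[0,1)$, $\mu\ge0$ and $p>p_c$. Assume one of the following:
\begin{itemize}
\item[(i)] $n\le9$;
\item[(ii)] $p\ge\frac{n-1}2$, or $p$ is an even integer;
\item[(iii)] $(\mu-k)(p-1)\ge4k$ and $\gamma<p+1$.
\end{itemize}
For every $R>0$ there are $N\in\mathbb N$ and $\delta_0>0$ with the following property. If $u_0,u_1\in\mathcal C_0^\infty(B_R)$ and $\varepsilon(\|u_0\|_{\mathcal C^N}+\|u_1\|_{\mathcal C^N})\le\delta_0$, then \eqref{CP} has a global strong solution, and
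\[
u\in\mathcal C([1,\infty),H^1(\R^n))\cap\mathcal C^1([1,\infty),L^2(\R^n)).
\]
\end{theorem}

\begin{theorem}[Blow-up by focusing]\label{T2}
Let $k\in[0,1)$ and $\mu\ge0$. Assume that $\gamma>p+1$ and that $p$ is not an even integer.
\begin{itemize}
\item[(a)] For all $R,\delta>0$, $T>1$ and $N\in\mathbb N$ there are radial $u_0,u_1\in\mathcal C_0^\infty(B_R)$ with $\|u_0\|_{\mathcal C^N}+\|u_1\|_{\mathcal C^N}\le\delta$ such that \eqref{CP} with $\varepsilon=1$ has neither a radial weak solution nor a strong solution on $[1,T)$.
\item[(b)] There are $u_0,u_1\in\mathcal C_0^\infty(\R^n)$ such that \eqref{CP} has no global strong solution for any $\varepsilon=1/j$, $j=1,2,\dots$
\end{itemize}
\end{theorem}

The inequality $\gamma<p+1$ holds for all $p>1$ when $n\le10$, because $p+1+\frac2{p-1}\ge2+2\sqrt2>\frac92$. For $n\ge11$, the opposite inequality holds when $2<p<3$. The first condition in (iii) is automatic for $k=0$. Finally, for fixed $k$ and $\mu$ we have $p_c=1+\frac4{(1-k)n}+O(n^{-2})$ as $n\to\infty$, so that $\gamma=\frac{kn}2+O(1)$ at $p=p_c$. These remarks give the following statements about strong solutions.

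\begin{corollary}
\begin{itemize}
\item[(a)] Conjecture $(\star)$ is true for $n\le9$. It is false for $n\ge11$ whenever $p_c<3$, in particular for $k=\mu=0$.
\item[(b)] Let $k=0$. Then $(\star)$ is true if and only if $n\le10$. In every dimension $n\ge2$, small data solutions are global for $p_c<p\le\frac{n+3}{n-1}$. For $p>p_c$ with $\gamma\ne p+1$, they are global for all data if and only if $\gamma<p+1$ or $p$ is an even integer.
\item[(c)] Let $k>0$ and $\mu\ge0$ be fixed. For all large $n$, blow-up persists for every $p$ in an interval $(p_c,p_c+\eta)$, $\eta>0$. Thus $p_c$ is not the critical exponent.
\end{itemize}
\end{corollary}

Sections \ref{S2} and \ref{S3} contain the linear and the nonlinear estimates. Theorem \ref{T1} is proved in Section \ref{S4} and Theorem \ref{T2} in Section \ref{S5}. The cases that remain open are listed in Section \ref{S6}.

\section{Linear estimates}\label{S2}

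We first remove the damping term and introduce the cells. Then we estimate the free propagator, and finally we include the potential produced by the damping.

\subsection{Reduction to a wave equation with potential}
Let $m\doteq\frac{\mu-k}{1-k}$. We use $\phi_k(t)+R$ as the new time variable, and call it $t$ again. A constant multiple $w$ of $\phi_k^{m/2}u$ then solves
\begin{equation}\label{W}
Pw\doteq\Box w+Vw=c\,|w|^p,\qquad V\doteq\frac{\frac14-\nu^2}{(t-R)^2},\qquad c\doteq(t-R)^\beta,
\end{equation}
for $t>t_0\doteq\phi_k(1)+R\ge R+1$, where
\[
\nu\doteq\frac{|m-1|}2,\qquad\beta\doteq\frac{4k-(\mu-k)(p-1)}{2(1-k)}.
\]
We denote the new data by $(w_0,w_1)$, and put
\[
a\doteq\tfrac{(n-1)(p-1)}2-\beta=2+\gamma(p-1)-\beta.
\]
The left-hand side of \eqref{quad} equals $p(a-1)-1$. The quantity $(\frac n2-\nu)(p-1)+a$ equals $n(p-1)-\frac{2k}{1-k}$ if $m\ge1$, and $2a+\frac{2k}{1-k}$ if $m<1$. Hence $p>p_c$ implies
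\begin{equation}\label{super}
p(a-1)>1,\qquad\frac{2-a}{p-1}<\min\Big\{a-1,\frac n2-\nu\Big\}.
\end{equation}

Let $E$ and $E_0$ be the retarded solution operators of $P$ and $\Box$. Our functions will be supported in
\[
\mathcal K\doteq\{t\ge t_0,\ |x|\le R+t-t_0\}\cup\{t_0-\tfrac14\le t\le t_0,\ |x|\le R+\tfrac14\}.
\]
This set lies in the interior of $\Gamma\doteq\{t-|x|\ge\frac14,\ t\ge R+\frac12\}$. The set $\Gamma$ contains its own causal future, and $t-R\approx t$ on it.

\subsection{Decomposition of the light cone}
For $t>|x|$ write $(t,x)=\mathrm e^sy$, with $y=(y_0,\bar y)=(\cosh\lambda,\vartheta\sinh\lambda)\in\HH^n$ and $\vartheta\in\mathbb S^{n-1}$. For integers $i$ and $j\ge0$ define the \emph{cell} $Q$ and its scales by
\[
Q\doteq\{|s-i|<1,\ |\lambda-j|<1\},\qquad T\doteq\mathrm e^{i+j},\qquad U\doteq\mathrm e^{i-j}.
\]
On $Q$ we have $t\approx T$ and $t-|x|\approx U$. Cells meeting $\Gamma$ satisfy $1\lesssim U\le T$. Primed letters refer to a second cell $Q'$. Both $t$ and $t-|x|$ are nondecreasing along causal curves. Hence a source in $Q'$ influences $Q$ only if
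\begin{equation}\label{causal}
T'\lesssim T,\qquad U'\lesssim U,
\end{equation}
which we assume from now on.

Fix $\chi\in\mathcal C_0^\infty((-1,1))$ with $\sum_i\chi(\cdot-i)=1$ and $\chi=1$ near $0$, and set $\chi_Q\doteq\chi(s-i)\chi(\lambda-j)$. Norms on $Q$ are computed in the coordinates $(s-i,\lambda-j,\vartheta)$ if $j\ge1$, and $(s-i,x/t)$ if $j=0$. The coordinate measure is comparable to
\[
\dd\mathfrak m\doteq t^{-n}(t-|x|)^{-1}\dd t\dd x.
\]
Let $Z$ denote any of the fields $\partial_s=t\partial_t+x\cdot\nabla$ and $L_l\doteq t\partial_l+x_l\partial_t$. On the supports of the $\chi_Q$ these fields are uniformly smooth and span the tangent space uniformly. Indeed, $\sum_l|L_lg|^2=|\partial_\lambda g|^2+\coth^2\lambda\,|\nabla_\vartheta g|^2$. For a function space $X$ we set
\[
[w]_{X,Q}\doteq T^{\frac{n-1}2}\|\chi_Qw\|_X,\qquad[F]^*_{X,Q}\doteq T^{\frac{n+1}2}U\|\chi_QF\|_X.
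\]

\subsection{Estimates for the free wave equation}
Write $\frac1q=\frac12-\theta$ and $\frac1r=\frac12+\tilde\theta$. We call $(r,q,\zeta,\omega)$ \emph{admissible} if $\frac{n-1}2(\theta+\tilde\theta)<\omega<1$ and one of the following holds:
\begin{itemize}
\item[(A)] $\tilde\theta=0$, $0<\theta<\min\{\frac12,\frac1n\}$ and $\zeta>0$;
\item[(B)] $n\ge2$, $0<\theta=\tilde\theta\le\frac1{n+1}$ and $\zeta>0$;
\item[(C)] $n\ge2$, $\theta+\tilde\theta=\frac2{n+1}$, $\frac1{2n}<\tilde\theta<\frac1{n+1}$ and $\zeta=1$.
\end{itemize}
We use two known estimates, both valid for $n\ge2$. By \cite[Theorem 1.2]{GLS}, if $F=0$ for $t-|x|\le1$ and $2\le q\le\frac{2(n+1)}{n-1}$, then
\begin{equation}\label{GLS}
\|(t^2-|x|^2)^{\gamma_1}E_0F\|_{L^q}\lesssim\|(t^2-|x|^2)^{\gamma_2}F\|_{L^{q'}}\qquad\text{for }\gamma_1<n\theta-\tfrac12,\ \gamma_2>\tfrac1q.
\end{equation}
By Harmse \cite{Har} and Oberlin \cite{Obe},
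\begin{equation}\label{HO}
\|E_0F\|_{L^q(\R^{1+n})}\lesssim\|F\|_{L^r(\R^{1+n})}\qquad\text{if }\tfrac1r-\tfrac1q=\tfrac2{n+1},\ r<\tfrac{2n}{n+1},\ q>\tfrac{2n}{n-1}.
\end{equation}

\begin{lemma}\label{free}
Let $(r,q,\zeta,\omega)$ be admissible. There is $\zeta'<\zeta$ such that, whenever $U\lesssim T'$,
\begin{equation}\label{freeest}
[E_0(\chi_{Q'}F)]_{L^q,Q}\lesssim\Big(\frac{TU}{T'U'}\Big)^{\zeta'}\Big(\frac{T'}U\Big)^\omega[F]^*_{L^r,Q'}.
\end{equation}
In case (A), the norm $L^q$ may be replaced by $L^\infty_sL^q$.
\end{lemma}

\begin{proof}
\emph{Case (A).} In terms of $\phi=\mathrm e^{(n-1)s/2}w$ and $f=\mathrm e^{(n+3)s/2}F$, the equation $\Box w=F$ reads
\[
\phi_{ss}+D^2\phi=f,\qquad D^2\doteq-\Delta_{\HH^n}-\tfrac{(n-1)^2}4\ge0.
\]
The brackets $[w]_{L^2,Q}$ and $[F]^*_{L^2,Q}$ are comparable to the norms of $\chi_Q\phi$ and $\chi_Qf$ in $L^2(\R\times\HH^n)$. Let $S(\tau)\doteq D^{-1}\sin(\tau D)$ for $\tau\ge0$, and now let $f\in\mathcal C_0^\infty(\HH^n)$. The spectral theorem gives
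\begin{equation}\label{en1}
\|S(\tau)f\|_{H^1(\HH^n)}\lesssim(1+\tau)\|f\|_{L^2(\HH^n)}.
\end{equation}
Next, $W\doteq\mathrm e^{-(n-1)s/2}D^{-1}\sin(sD)f$ is a free wave, compactly supported on each hyperboloid $s=\mathrm{const}$. Its energy flux through such a hyperboloid,
\[
\int t^{-2}\Big(\sum_l|L_lW|^2+\mathrm e^{2s}|\partial_tW|^2\Big)\dd x,\qquad\dd x=\mathrm e^{ns}y_0\dd y,
\]
does not depend on $s$. At $s=0$ we have $W=0$ and $\partial_tW=y_0f$. Comparing with $s=-\tau$, we obtain
\begin{equation}\label{en2}
\sum_l\int_{\HH^n}y_0^{-1}|L_lS(\tau)f|^2\dd y\le\mathrm e^{-\tau}\int_{\HH^n}y_0|f|^2\dd y.
\end{equation}

Suppose that $f$ is supported in $|\lambda-j'|<1$, that $\tau=i-i'+O(1)$, and that $j\ge1$. Set $g\doteq\mathrm e^{(n-1)j/2}\chi(\lambda-j)S(\tau)f$ and $\Lambda\doteq(T'/U)^{1/2}\gtrsim1$. Since $\Lambda^2\approx\mathrm e^{j+j'-\tau}$, estimates \eqref{en1} and \eqref{en2} give, in the cell coordinates,
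\[
\|g\|_2+\|\partial_\lambda g\|_2+\Lambda^{-1}\|\nabla_\vartheta g\|_2\lesssim(1+\tau)\|f\|_{L^2(\HH^n)}.
\]
We dilate the angular variables by $\Lambda$ in local charts and use $H^1(\R^n)\subset L^q(\R^n)$. This yields
\[
\|g\|_q\lesssim\Lambda^{(n-1)\theta}(1+\tau)\|f\|_{L^2(\HH^n)}.
\]
For $j=0$ the same bound follows from \eqref{en1} alone. Since $\mathrm e^{2\tau}\approx TU/(T'U')$, Duhamel's formula gives the claim for any $\zeta'>0$.

\emph{Cases (B) and (C).} For $w=E_0(\chi_{Q'}F)$ we have, with norms taken with respect to $\dd t\dd x$,
\[
[w]_{L^q,Q}\approx T^{n\theta-\frac12}U^{\theta-\frac12}\|\chi_Qw\|_q,\qquad[F]^*_{L^r,Q'}\approx T'^{\frac12-n\tilde\theta}U'^{\frac12-\tilde\theta}\|\chi_{Q'}F\|_r.
\]
In case (C), \eqref{HO} bounds the ratio of these two brackets by a multiple of
\[
(T/T')^{n\theta-\frac12}\,(U/U')^{\frac12-\tilde\theta}\,(T'/U)^{\frac{n-1}{n+1}}.
\]
The first two exponents are less than $1$, so \eqref{freeest} follows.

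In case (B), since \eqref{freeest} is invariant under dilations, we may assume that $1\le t-|x|\lesssim1$ on $Q'$. We apply \eqref{GLS} with $\gamma_1=n\theta-\frac12-\eta$ and $\gamma_2=\frac1q+\eta$. The ratio is then bounded by a multiple of $(TUT')^\eta(T'/U)^{(n-1)\theta}$. As $TUT'\lesssim(TU/T')^3(T'/U)^2$, it suffices to take $\eta>0$ small.
\end{proof}

\subsection{Estimates for the equation with potential}
\begin{proposition}\label{lin}
Let $(r,q,\zeta,\omega)$ be admissible and let $\kappa<\frac n2-\nu$. Put $d\doteq n$ in case (A) and $d\doteq n+1$ otherwise. Let $1<b<\infty$ and $\sigma>\max\{0,d(\frac1q-\frac1b)\}$, and set
\[
\mathcal X\doteq B^\sigma_{q,\infty}\cap L^b,\qquad\mathcal Y\doteq B^\sigma_{r,\infty}.
\]
There is a constant $C_0$ such that, for $F$ supported in $\mathcal K$,
\[
[E(\chi_{Q'}F)]_{\mathcal X,Q}\lesssim K(Q,Q')\,[F]^*_{\mathcal Y,Q'},\qquad
K(Q,Q')\doteq\begin{cases}\big(\frac{TU}{T'U'}\big)^\zeta\big(\frac{T'}U\big)^\omega&\text{if }U\le C_0T',\\[3pt]
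\big(\frac U{T'}\big)^{-\kappa}&\text{if }U>C_0T'.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $F$ be smooth and compactly supported in $Q'\cap\Gamma$, and let $w=EF$. For every integer $N\ge0$ we shall prove the estimate with $W^{N,r}$ in place of $\mathcal Y$ and $W^{N,q}$ in place of $\mathcal X$. In case (A) we also prove it with $L^\infty_sW^{N,q}$ in place of $\mathcal X$. Real interpolation then gives the $B^\sigma_{q,\infty}$ bound, in case (A) also on each slice $s=\mathrm{const}$. The $L^b$ bound follows from Sobolev embedding in dimension $d$.

\emph{The case $U>C_0T'$.} Put
\[
\Theta\doteq(t-t')^2-|x-x'|^2,\qquad\xi\doteq\frac{\Theta}{4(t-R)(t'-R)}.
\]
For $n=1$ the kernel of $E$ is the classical Riemann function $\frac12g(\xi)$, restricted to the forward cone, where $g(\xi)={}_2F_1(\frac12+\nu,\frac12-\nu;1;-\xi)$; cf.\ \cite{Pal2}. The function $g$ solves
\[
\xi(1+\xi)g''+(2\xi+1)g'+(\tfrac14-\nu^2)g=0,
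\]
whose exponents at infinity are $-\frac12\pm\nu$. Therefore $|(\xi\partial_\xi)^lg|\lesssim(1+\xi)^{\nu'-1/2}$ for all $l$, where $\nu'\doteq\frac n2-\kappa>\nu$.

The spatial Fourier transform of the kernel is the same radial function in all dimensions. Hence we pass from dimension $n$ to $n+2$ by applying $-\pi^{-1}\partial/\partial|x-x'|^2$, and from $n+1$ to $n$ by integrating in the last variable. Inside the cone, the kernel is thus a multiple of $((t-R)(t'-R))^{-(n-1)/2}g_n(\xi)$, where
\[
g_n=\partial_\xi^{\frac{n-1}2}g\quad(n\text{ odd}),\qquad
g_n=\partial_\xi^{\frac n2}\Big(\xi^{\frac12}\int_0^1\frac{g(\xi\tau)}{\sqrt{1-\tau}}\dd\tau\Big)\quad(n\text{ even}).
\]
In both cases $|(\xi\partial_\xi)^lg_n|\lesssim\xi^{-\kappa}$ for $\xi\ge1$.

If $C_0$ is large, then for $(t,x)\in Q\cap\Gamma$ and $(t',x')\in Q'\cap\Gamma$ we have $\Theta\approx TU$, $\xi\approx U/T'$ and $\xi\ge1$. Writing $\Theta=\mathrm e^{2s}-2(tt'-x\cdot x')+\mathrm e^{2s'}$, we also see that $|Z^I\Theta|\lesssim TU$ for every multi-index $I$. So all $Z$-derivatives of the kernel are $O((TT')^{-(n-1)/2}(U/T')^{-\kappa})$. Since $|Q'|\approx T'^nU'$, the estimate follows from H\"older's inequality.

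\emph{The case $U\le C_0T'$.} Let $\mathcal D\doteq\Gamma\cap\{t\ge T'/C,\ t-|x|\le CU\}$, with $C$ large. This set contains $(Q\cup Q')\cap\Gamma$, and it contains every causal curve joining two of its points. Define
\begin{align*}
\|w\|_X&\doteq\|t^{\frac{n-1}2-\zeta}(t-|x|)^{\omega-\zeta}w\|_{L^q(\mathcal D,\dd\mathfrak m)},\\
\|F\|_Y&\doteq\|t^{\frac{n+1}2+\omega-\zeta}(t-|x|)^{1-\zeta}F\|_{L^r(\mathcal D,\dd\mathfrak m)}.
\end{align*}
Lemma \ref{free} applies to any two cells that meet $\mathcal D$. The spare factor $(TU/T'U')^{\zeta'-\zeta}$ is summable over either cell under \eqref{causal}. Since $r<q$, Schur's test shows that $E_0:Y\to X$ is bounded, uniformly in $Q$ and $Q'$.

Let $w_N\doteq\sum_{|I|\le N}|Z^Iw|$, and define $F_N$ likewise. We have $[\Box,L_l]=0$, $[\Box,\partial_s]=2\Box$ and $|Z^IV|\lesssim t^{-2}$. Hence $|\Box Z^Iw|\lesssim F_N+t^{-2}w_N$ for $|I|\le N$. For any time interval $J$, H\"older's inequality gives
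\[
\|1_J\,t^{-2}w_N\|_Y\le\Big\|1_J\Big(\frac{t-|x|}t\Big)^{1-\omega}\Big\|_{L^h(\mathcal D,\dd\mathfrak m)}\|1_J\,w_N\|_X,\qquad\frac1h=\frac1r-\frac1q>0.
\]
For $J=\R$ the first factor on the right is bounded uniformly, because $\omega<1$ and $U\lesssim T'$. We split the time axis into a bounded number of intervals on which this factor is small, and absorb the potential term on each of them in turn. The result is
\[
\|w_N\|_X+\sum_{|I|\le N}\|\Box Z^Iw\|_Y\lesssim\|F_N\|_Y.
\]
This is the $W^{N,q}$ estimate. In case (A), we apply the last assertion of Lemma \ref{free} to $Z^Iw=E_0\Box Z^Iw$ and sum over the source cells. This gives the $L^\infty_sW^{N,q}$ estimate.
\end{proof}

\section{Estimate for the nonlinear term}\label{S3}

The threshold $p+\frac1r$ below is well known when one factor is measured in $L^\infty$; see \cite[Chapter 5]{RS} and \cite{PT}. We need a version with a finite Lebesgue exponent.

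\begin{lemma}\label{comp}
Let $1<r<q<\infty$ and $1<b<\infty$, with $\frac1r=\frac{p-1}b+\frac1q$. Let $0<\sigma<p+\frac1r$, or let $\sigma>0$ be arbitrary if $p$ is an even integer. Then, for real-valued $f$,
\[
\||f|^p\|_{B^\sigma_{r,\infty}}\lesssim\|f\|_{L^b}^{p-1}\|f\|_{B^\sigma_{q,\infty}}.
\]
\end{lemma}

\begin{proof}
Fix a noninteger $\varsigma>\max\{\sigma,p,1+\frac1r\}$, with $\varsigma<p+\frac1r$ unless $p$ is even. Let $M\doteq\lceil\varsigma\rceil$. We must bound the $L^r$ norm of the $M$-th difference $\Delta_h^M|f|^p$, taken in a coordinate direction with step $0<h\le1$, by $h^\sigma$ times the right-hand side.

Let $f=\sum_{\lambda\ge1}f_\lambda$ be a dyadic Littlewood--Paley decomposition and $g\doteq\sum_{\lambda\le1/h}f_\lambda$. Since
\[
\||f|^p-|g|^p\|_r\lesssim\|f\|_b^{p-1}\|f-g\|_q\lesssim h^\sigma\|f\|_b^{p-1}\|f\|_{B^\sigma_{q,\infty}},
\]
we may replace $f$ by $g$. Let $\mathcal M$ be the maximal operator in the chosen direction, and set
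\[
A\doteq\mathcal Mg,\qquad G\doteq\sum_{\lambda\le1/h}\lambda^\varsigma(\mathcal M|f_\lambda|^r)^{1/r},\qquad\ell\doteq(A/G)^{1/\varsigma}.
\]
Then $\|A\|_b\lesssim\|f\|_b$ and $\|G\|_q\lesssim h^{\sigma-\varsigma}\|f\|_{B^\sigma_{q,\infty}}$. Put $A_h(x)\doteq\sum_{i=0}^MA(x+ih)$. By H\"older's inequality, it suffices to prove on each line in the chosen direction that
\begin{equation}\label{line}
\int|\Delta_h^M|g|^p|^r\dd x\lesssim h^{\varsigma r}\int(A_h^{p-1}G)^r\dd x.
\end{equation}
On such a line $g$ is bounded and analytic, and we may assume that $g\not\equiv0$. Below, $A$, $G$ and $\ell$ are evaluated at $x$. Note that $A^{p-1}G=A^p\ell^{-\varsigma}$.

\emph{Step 1: Taylor expansion.} Let $P_x(y)$ be the Taylor polynomial of $g(x+y)$ of degree $M-1$. Since $f_\lambda$ is band-limited,
\[
|f_\lambda^{(j)}(x+y)|\lesssim\lambda^j(1+\lambda|y|)^{1/r}(\mathcal M|f_\lambda|^r)^{1/r}(x).
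\]
Treating the terms with $\lambda|y|\le1$ and $\lambda|y|>1$ separately, we find
\[
|g^{(j)}(x+y)-P_x^{(j)}(y)|\lesssim G|y|^{\varsigma-j}\qquad(j=0,1).
\]
The mean of $|P_x|$ over $[-\ell,\ell]$ is therefore $O(A)$. Consequently,
\begin{equation}\label{GN}
|g^{(j)}(x)|\lesssim A\ell^{-j}\qquad(0\le j<M).
\end{equation}
If $h\ge\ell$, then $|g(x+ih)|\lesssim Gh^\varsigma$, so $|\Delta_h^M|g|^p(x)|\lesssim h^\varsigma A_h^{p-1}G$. If $h<\ell$, replacing $g$ by $P_x$ produces an error $O(h^\varsigma A^{p-1}G)$. When $p$ is even, $|P_x|^p$ is a polynomial and $|\Delta_h^M|P_x|^p(0)|\lesssim A^p(h/\ell)^M$, which proves \eqref{line}. From now on $p$ is not even, so $p<\varsigma<p+\frac1r<2p$.

\emph{Step 2: a pointwise bound.} Let $H\doteq|g|^{p-\varsigma}|g'|^\varsigma$. We claim that, if $h<\ell$ and $g(x)\ne0$,
\begin{equation}\label{ptw}
|\Delta_h^M|P_x|^p(0)|\lesssim h^\varsigma\big(H(x)+A^p\ell^{-\varsigma}\big).
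\end{equation}
Set $\varrho\doteq\min_{1\le j<M}|g(x)/g^{(j)}(x)|^{1/j}$. As $p>\varsigma/j$ for $j\ge2$, \eqref{GN} gives
\[
|g(x)|^p\varrho^{-\varsigma}\lesssim H(x)+A^p\ell^{-\varsigma}.
\]
On the complex disc $|y|\le\varrho/2$ we have $|P_x(y)-g(x)|\le\frac23|g(x)|$. If $h\le\varrho/(4M)$, Cauchy's estimates therefore bound the difference by a multiple of $|g(x)|^p(h/\varrho)^M$, and \eqref{ptw} follows.

If $h>\varrho/(4M)$, we bound the difference by $\sum_{j<M}|g^{(j)}(x)h^j|^p$. The term $j=0$ is $O(|g(x)|^p(h/\varrho)^\varsigma)$. The terms $j\ge2$ are $O(A^p(h/\ell)^{2p})$. The term $j=1$ is at most the term $j=0$ if $h|g'(x)|\le|g(x)|$, and at most $h^\varsigma H(x)$ otherwise. This proves \eqref{ptw}.

\emph{Step 3: the zeros of $g$.} It remains to show that $\int H^r\lesssim\int(A^p\ell^{-\varsigma})^r$. Let $\tau\doteq\varsigma/p-1$, so that $0<\tau\le\min\{1,\varsigma-1\}$. By Step 1,
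\begin{equation}\label{osc}
|g'(x+y)-g'(x)|\lesssim A\ell^{-1}(|y|/\ell)^\tau\qquad\text{for }|y|\le2\ell.
\end{equation}
For each simple zero $z$ of $g$, let $I_z$ be the maximal open interval containing $z$ on which $|g'-g'(z)|<\frac12|g'(z)|$. These intervals are bounded because $g$ is bounded. They are disjoint because $g$ is strictly monotone on each of them.

Write $D=|g'(z)|$ and $L=|I_z|$. On $I_z$ we have $|g(x)|\approx D|x-z|$. Since $(\varsigma-p)r<1$, it follows that
\[
\int_{I_z}H^r\dd x\lesssim L\,(D^pL^{p-\varsigma})^r.
\]
Every $x\in I_z$ satisfies $DL\lesssim A(L/\ell)^{1+\tau}$. If $L\ge\ell$, this follows from $DL\lesssim\mathcal Mg(x)$. If $L<\ell$, it follows from \eqref{osc}, because $g'$ oscillates by at least $D/2$ on $I_z$. Thus $D^pL^{p-\varsigma}\lesssim A^p\ell^{-\varsigma}$ throughout $I_z$, which gives the desired bound on $\bigcup_zI_z$.

Finally, suppose that $H(x)\ge C^pA^p\ell^{-\varsigma}$ with $C$ large, and let $\delta\doteq|g(x)/g'(x)|$. Then $|g(x)|\ge CA(\delta/\ell)^{1+\tau}$. Hence $\delta\le\ell$ and $|g'(x)|\ge CA\ell^{-1}(\delta/\ell)^\tau$. By \eqref{osc}, $|g'-g'(x)|\le|g'(x)|/10$ on $[x-2\delta,x+2\delta]$. This interval therefore contains a simple zero $z$, and $x\in I_z$. So $H\lesssim A^p\ell^{-\varsigma}$ almost everywhere outside $\bigcup_zI_z$, and the proof is finished.
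\end{proof}

\section{Global existence}\label{S4}

In this section we prove Theorem \ref{T1}. We choose the exponents, derive the iteration frame, and conclude by a fixed point argument.

\subsection{Choice of the parameters}
Set $b\doteq(p-1)/(\theta+\tilde\theta)$. For admissible exponents $b\ge\frac{(n+1)(p-1)}2>1$, since $p>p_1$. We look for admissible $(r,q,\zeta,\omega)$ and a number $\kappa$ such that
\begin{gather}
\omega+(p-1)\zeta<a-1,\qquad\frac{2-a}{p-1}<\kappa<\min\Big\{\frac n2-\nu,\ a-1-(p+1)\zeta\Big\},\label{c1}\\
d\Big(\frac1q-\frac1b\Big)<p+\frac1r\quad\text{unless $p$ is an even integer.}\label{c2}
\end{gather}
In cases (A) and (B) we may take $\zeta$ small. By \eqref{super}, condition \eqref{c1} can then be met as soon as $\frac{n-1}2(\theta+\tilde\theta)<a-1$.

\emph{Hypothesis (ii).} We use case (A) with $\theta$ small. Condition \eqref{c2} holds, since $\frac nq<\frac n2\le p+\frac12$ when $p\ge\frac{n-1}2$.

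\emph{Hypothesis (i).} In view of (ii), we may assume $4\le n\le9$ and $p\ne2$. We use case (A), with $\theta$ slightly below $\min\{\frac1n,\frac{2(a-1)}{n-1}\}$. Then \eqref{c2} holds provided that
\begin{equation}\label{cA}
\frac{n-1}2<p+\frac1{p-1}\min\Big\{p,\ \frac{2n}{n-1}\,p(a-1)\Big\}.
\end{equation}
The left-hand side is at most $4$. We have $p+\frac p{p-1}>4$ for $p\ne2$. Moreover, $\frac{2n}{n-1}p(a-1)>\frac94$ by \eqref{super}, and $p+\frac9{4(p-1)}\ge4$. So \eqref{cA} is satisfied.

\emph{Hypothesis (iii).} Here $\beta\le0$, and we may assume $n\ge10$. There are three ranges.
\begin{itemize}
\item If $\gamma\le0$, we use case (B) with $q=b=p+1$. Condition \eqref{c2} is trivial, and $(n-1)\theta=\frac{a+\beta}{p+1}\le\frac a{p+1}<a-1$ by \eqref{super}.
\item If $0<\gamma\le p+\frac12$, we use case (B) with $\theta=\frac1{n+1}$. The left-hand side of \eqref{c2} equals $\gamma<p+\frac1r$, and $(n-1)\theta<1<a-1$.
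\item If $p+\frac12<\gamma<p+1$, we use case (C). Condition \eqref{c2} reads $\frac nr<p+2+\frac2{p-1}$. It holds for $\frac1r$ close to $\frac{n+1}{2n}$, because $\gamma<p+1$. Since $a\ge2+\gamma(p-1)$ and $\gamma>1$, we have $\omega+p-1<a-1$ and $\frac{2-a}{p-1}<-1<a-p-2$. Together with \eqref{super}, this allows \eqref{c1} with $\zeta=1$.
\end{itemize}
We now fix $\sigma>1$, with $\sigma-\frac1r\notin\mathbb Z$, for which both Proposition \ref{lin} and Lemma \ref{comp} apply.

\subsection{Derivation of the iteration frame}
For functions supported in $\mathcal K$, define
\[
W_Q\doteq(T/U)^\zeta U^{-\kappa},\qquad W_Q^*\doteq T^{1-a}U\,W_Q^p,
\]
\[
\|w\|\doteq\sup_Q\frac{[w]_{\mathcal X,Q}}{W_Q},\qquad\|F\|_*\doteq\sup_Q\frac{[F]^*_{\mathcal Y,Q}}{W_Q^*}.
\]

\begin{proposition}\label{frame}
We have $\|c|w|^p\|_*\lesssim\|w\|^p$ and $\|EF\|\lesssim\|F\|_*$.
\end{proposition}

\begin{proof}
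The function $T^{-\beta}c$ is uniformly smooth on $Q\cap\Gamma$, and $T^{\frac{n+1}2+\beta-\frac{n-1}2p}=T^{1-a}$. The first inequality thus follows from Lemma \ref{comp} in local charts.

For the second one, by Proposition \ref{lin} we need $\sum_{Q'}K(Q,Q')W^*_{Q'}\lesssim W_Q$. The bounds on $\kappa$ in \eqref{c1} give, for some $\eta>0$,
\[
\Sigma(X)\doteq\sum_{1\lesssim U'\lesssim X}(X/U')^\zeta\,U'^{1-p\kappa-p\zeta}\lesssim X^{a-1-p\zeta-\kappa-\eta}.
\]
By the first inequality in \eqref{c1}, the cells with $U\le C_0T'$ contribute at most a multiple of
\[
(T/U)^\zeta\,\Sigma(U)\sum_{T'\gtrsim U}(T'/U)^{\omega-\zeta}\,T'^{1-a+p\zeta}\lesssim(T/U)^\zeta U^{-\kappa}.
\]
The other cells contribute at most a multiple of
\[
U^{-\kappa}\sum_{T'\gtrsim1}T'^{\kappa+1-a+p\zeta}\,\Sigma(T')\lesssim U^{-\kappa}\le W_Q.\qedhere
\]
\end{proof}

\subsection{Fixed point argument}
Cutting off $F$ at $t=t_0$ would destroy its regularity, so we encode the Cauchy data in a modified source. We use standard trace theory; see \cite[Sections 2.7.2 and 2.8.7]{Tri}. If $\sigma-\frac1r$ is positive and not an integer, then the trace map
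\[
f\mapsto(\partial_t^jf|_{t=t_0})_{0\le j<\sigma-1/r}
\]
sends $B^\sigma_{r,\infty}(\R^{1+n})$ onto $\prod_jB^{\sigma-j-1/r}_{r,\infty}(\R^n)$. It has a bounded linear right inverse, which can be kept fixed under small changes of $\sigma$. Multiplication by $1_{\{t>t_0\}}$ is bounded on its kernel.

Let $\|F\|_*<\infty$. Define $z_0\doteq w_0$, $z_1\doteq w_1$ and, for $0\le j<\sigma-\frac1r$,
\[
z_{j+2}\doteq\Delta z_j-\sum_{l\le j}\binom jlV^{(j-l)}(t_0)\,z_l+\partial_t^jF|_{t=t_0}.
\]
Then $z_j\in B^{\sigma+2-j-1/r}_{r,\infty}$, with support in $\overline{B_R}$. We take $z\in B^{\sigma+2}_{r,\infty}$ with these traces, and multiply it by a fixed cutoff that is supported in $\mathcal K\cup\{|t-t_0|\le\frac14,\ |x|\le R+\frac14\}$ and equals $1$ near $\{t_0\}\times\overline{B_R}$. All traces of $F-Pz$ vanish. Therefore
\[
\widetilde F\doteq Pz+1_{\{t>t_0\}}(F-Pz)
\]
is supported in $\mathcal K$ and satisfies $\|\widetilde F\|_*\lesssim\|F\|_*+\delta_0$, if we take $N>\sigma+2$. Moreover, $E\widetilde F=z+E(1_{\{t>t_0\}}(F-Pz))$ solves $Pw=F$ for $t>t_0$, with data $(w_0,w_1)$. By finite speed of propagation it is supported in $\mathcal K$.

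Set $\mathcal Nw\doteq E\widetilde F$ with $F=c|w|^p$. Proposition \ref{frame} gives
\[
\|\mathcal Nw\|\le C(\delta_0+\|w\|^p).
\]
Thus $\mathcal N$ maps the convex set $\mathcal B\doteq\{\operatorname{supp}w\subset\mathcal K,\ \|w\|\le2C\delta_0\}$ into itself when $\delta_0$ is small. This set is locally bounded in $B^\sigma_{q,\infty}$ and, by H\"older's inequality, in $L^{pr}$. It is also closed, and hence compact, in $L^p_\loc$.

If $w^{(l)}\to w$ in $\mathcal B$, then $|w^{(l)}|^p\to|w|^p$ in $L^1_\loc$. By compact embedding, this convergence also holds locally in $B^{\sigma'}_{r,\infty}$ for $\sigma'<\sigma$. So $\mathcal Nw^{(l)}\to\mathcal Nw$ in distributions, and then in $L^p_\loc$ by compactness. The Schauder--Tychonoff theorem provides a fixed point $w$, which solves \eqref{W} for all $t>t_0$.

Locally we have $w\in L^b\cap L^q$ and $|w|^p\in L^r$, with $b\ge\frac{(n+1)(p-1)}2$ and $\frac1r+\frac1q\le1$. Hence $w\in L^{p_*}_\loc$. Since $\sigma>1\ge(n+1)\tilde\theta$, Sobolev embedding gives $|w|^p\in L^2_\loc$. The linear energy estimate then yields $w\in\mathcal C(H^1)\cap\mathcal C^1(L^2)$. This proves Theorem \ref{T1}.

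\subsection{Uniqueness}
\begin{lemma}\label{uniq}
Two strong solutions whose data agree on the base of a backward light cone coincide in that cone.
\end{lemma}

\begin{proof}
Let $q\doteq\min\{p+1,\frac{2(n+1)}{n-1}\}\le p_*$. On bounded sets $E_0$ maps $L^{q'}$ to $L^q$. This follows from \eqref{HO} and H\"older's inequality if $n\ge2$, and from d'Alembert's formula if $n=1$. In the cone, the difference $v$ of the two solutions satisfies $\Box v=\mathcal Vv$ with zero data, where $\mathcal V\in L^{p_*/(p-1)}=L^{q/(q-2)}$. The norm of $\mathcal V$ is small on short time intervals, so $v$ vanishes on each of them in turn.
\end{proof}

\section{Blow-up above the conjectured exponent}\label{S5}

In this section we prove Theorem \ref{T2}. We derive a necessary condition for the existence of a radial solution, and then construct data that violate it.

We translate time in \eqref{W} so that the data are given at $t=0$. We only use that $V$ and $c>0$ are smooth for $t>-1$. From now on $r\doteq|x|$. For radial $w$, the function $\psi\doteq r^{(n-1)/2}w$ satisfies, for $r>0$,
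\begin{equation}\label{1d}
\psi_{tt}-\psi_{rr}=G\doteq A\psi+B|\psi|^p,\qquad A\doteq-\frac{(n-1)(n-3)}{4r^2}-V,\qquad B\doteq c\,r^{-\frac{(n-1)(p-1)}2}.
\end{equation}
Fix $0<r_0<\frac12$, and let $\mathcal L\doteq\{t+r=r_0,\ t\ge0,\ r>0\}$.

\subsection{A necessary condition for existence}
\begin{proposition}\label{nec}
Assume that $\gamma>p+1$ and that $p$ is not an even integer. Let $w$ be a radial weak solution on $[0,2r_0)$. Suppose that its data are smooth, that they vanish for $r\le\frac34r_0$, and that $w(0,r_0)\ne0$. Then $\psi_t=0$ almost everywhere on $\mathcal L\cap\{\psi=0\}$.
\end{proposition}

\begin{proof}
Extended by zero for $t<0$, the function $w$ solves the equation in $\{-1<t<2r_0,\ |x|<\frac34r_0\}$. Estimates near the axis are understood to be locally uniform in $t$.

\emph{Step 1: an a priori bound.} We use the test function method of \cite{MP}. Let $\varphi$ be the power $2p'$ of a standard cutoff at scale $\varrho$ around a point $(t_*,0)$. Then
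\[
\iint|w|^p\varphi\lesssim\iint|w|\,|P\varphi|\lesssim\varrho^{-2}\iint|w|\varphi^{1/p}.
\]
By H\"older's inequality, the mean of $|w|^p$ over $\{|t-t_*|<\varrho,\ |x|<\varrho\}$ is $O(\varrho^{-2p'})$. Consequently, for small $\varrho$,
\begin{equation}\label{morrey}
\int_{|t-t_*|<\varrho}\int_{\varrho/2}^\varrho\big(r^{-2}|\psi|+|G|\big)\dd r\dd t\lesssim\varrho^\gamma.
\end{equation}

\emph{Step 2: the sideways formula.} Extend $\psi$ and $G$ by zero to $r<0$. Since $\gamma>1$, \eqref{morrey} shows that both are locally integrable. It also shows that $\psi_{tt}-\psi_{rr}=G$ holds across $r=0$, because a cutoff at $r\approx\varrho$ produces errors of size $O(\varrho^{\gamma-1})$. D'Alembert's formula, with $r$ as the evolution variable, gives
\begin{equation}\label{side}
\psi(t,r)=-\frac12\int_0^r\int_{t-r+r'}^{t+r-r'}G(t',r')\dd t'\dd r'
\end{equation}
in $\Omega_1\doteq\{0<r<\frac34r_0,\ t-r>-1,\ t+r<2r_0\}$. Thus $\psi$ is continuous in $\Omega_1$. By \eqref{morrey}, $|\psi|\lesssim\sum_{\varrho\le r}(r/\varrho)\varrho^\gamma\lesssim r^\gamma$, where $\varrho$ runs over dyadic scales. Differentiating \eqref{side}, we get
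\begin{align}
\psi_t(t,r)&=-\frac12\int_0^r\big(G(t+r-r',r')-G(t-r+r',r')\big)\dd r',\label{pt}\\
(\psi_t+\psi_r)(t,r)&=-\int_0^rG(t+r-r',r')\dd r'.\label{inc}
\end{align}

\emph{Step 3: regularity.} Let $J\doteq\lceil p\rceil$. Suppose that $|\partial_t^i\psi|\lesssim r^{\gamma-i}$ for all $i\le j$, where $j<p$. Then $|\partial_t^jG|\lesssim r^{\gamma-2-j}$. This is integrable in $r$, so \eqref{pt} gives the same bound for $i=j+1$. By induction, $\psi$ has $J$ continuous $t$-derivatives in $\Omega_1$, and
\begin{equation}\label{reg}
|\partial_t^j\psi|\lesssim r^{\gamma-j}\qquad(0\le j\le J).
\end{equation}
In $\Omega_2\doteq\{0\le t<\min\{r,2r_0\}\}$ we use the ordinary d'Alembert formula. It shows that $\psi$ is continuous and then, by the same induction, that $\psi\in\mathcal C^J(\Omega_2)$. Near $(0,r_0)$ we have $\psi\ne0$, so $\psi$ is smooth there.

Choose a point $(t_1,r_1)\in\mathcal L$, with $t_1>0$, near which $\psi$ is smooth. We may take it arbitrarily close to $(0,r_0)$. The sets $\Omega_1$ and $\Omega_2$ cover $\mathcal L$. Integrating \eqref{1d} along characteristics, we see that \eqref{inc} also holds for $r=r_1$ and $t$ near $t_1$.

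\emph{Step 4: extraction of the singular part.} Since $p$ is not even, $i\mapsto|i|^p$ is not a polynomial on $\mathbb Z$. So there are finitely many numbers $c_i$ such that the operator $\delta_hf(t)\doteq\sum_ic_if(t+ih)$ annihilates all polynomials of degree at most $J$, while $\sum_ic_i|i|^p=1$.

For $f\in\mathcal C^J$ we have $\delta_hf=o(h^p)$ as $h\to0^+$. Where $\psi\ne0$, this applies to $G$. Where $\psi=0$, it applies to $A\psi$, and $h^{-p}|\psi(t+ih,r)|^p\to|i|^p|\psi_t|^p$. Hence, at each point of $\mathcal L$ with $t>0$,
\[
h^{-p}\delta_hG\longrightarrow B|\psi_t|^p\,1_{\{\psi=0\}}.
\]
The function $|\cdot|^p$ is locally of class $\mathcal C^{J-1,\,p-J+1}$. So \eqref{reg} gives $|h^{-p}\delta_hG|\lesssim r^{\gamma-2-p}$ for $h\le r$. For $h>r$ the same bound follows from $|G|\lesssim r^{\gamma-2}$. This majorant is integrable precisely because $\gamma>p+1$.

We apply $h^{-p}\delta_h$ to \eqref{inc} at $(t_1,r_1)$. The left-hand side tends to zero, since $\psi$ is smooth there. By dominated convergence,
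\[
\int_0^{r_1}\big(B|\psi_t|^p\,1_{\{\psi=0\}}\big)(r_0-r,r)\dd r=0.
\]
As $B>0$, the proposition follows.
\end{proof}

\subsection{Construction of the data}
Let $X\doteq r_0-t-r$ and $Y\doteq r_0+t-r$. Then \eqref{1d} becomes $4\psi_{XY}=-G$. The line $t=0$ is $X=Y$, and $\mathcal L$ lies on $X=0$. For a small $l>0$ define
\[
g(Y)\doteq\exp\Big(-\frac1{l/2-Y}\Big)\quad\text{if }Y<l/2,\qquad g(Y)\doteq0\quad\text{otherwise}.
\]
For $0<\epsilon\le1$ we solve, on $[0,l]^2$, the Goursat problem
\[
v(X,Y)=X+g(Y)-\frac14\int_0^X\!\!\int_0^Y\widetilde G\dd Y'\dd X',\qquad\widetilde G\doteq Av+\epsilon^{p-1}B|v|^p.
\]
If $l$ is small, independently of $\epsilon$, the contraction principle gives a solution with $|v|\le2l$. We have
\begin{equation}\label{gour}
v_X=1-\frac14\int_0^Y\widetilde G\dd Y',\qquad v_Y=g'(Y)-\frac14\int_0^X\widetilde G\dd X'.
\end{equation}
For small $l$ the first identity gives $\frac12\le v_X\le2$. Hence $v\approx X+g(Y)$, and $\epsilon v$ solves \eqref{1d}.

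We claim that, for all $j\ge0$ and $\eta\in(0,1)$, and uniformly in $\epsilon$,
\begin{equation}\label{flat}
|\partial_Y^jv|\lesssim_{j,\eta}(X+g(Y))^{1-\eta}.
\end{equation}
This is clear for $j=0$. If it holds up to order $j$, the chain rule gives $|\partial_Y^j(v^p)|\lesssim v^{p-j\eta}\lesssim1$ for $X>0$ and small $\eta$. Then \eqref{gour} yields $|\partial_Y^{j+1}v|\lesssim|g^{(j+1)}|+X$. Since $|g^{(j+1)}|\lesssim g^{1-\eta}$, the claim follows.

It follows that $v$ is smooth on $\mathcal O\doteq\{X+g(Y)>0\}$, with local bounds independent of $\epsilon$. Indeed, the pure $Y$-derivatives are controlled by \eqref{flat}. The pure $X$-derivatives are controlled by the first identity in \eqref{gour}, which involves only points of $\mathcal O$, where $v>0$. The mixed derivatives are controlled by the equation.

The diagonal $X=Y$ lies in $\mathcal O$. So the Cauchy data of $\epsilon v$ on $\{t=0,\ r_0-l\le r\le r_0\}$ are smooth, and they are $O(\epsilon)$ in each $\mathcal C^N$. We extend them to smooth functions supported in $\frac34r_0<r<\frac54r_0$, with the same bounds. These are our data for $\psi$.

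\subsection{Conclusion of the proof}
Given $R$, $T$, $N$ and $\delta$, choose first $r_0$ and then $\epsilon$ small. Suppose that there is a radial weak solution with the above data on the given time interval. On the triangle $0\le X\le Y\le l$, which lies in $\Omega_2$, both $\psi$ and $\epsilon v$ are continuous solutions of the same Volterra equation. Hence they coincide there.

In particular $\psi(0,r_0)=\epsilon g(0)>0$. On the segment $\{X=0,\ l/2\le Y\le l\}\subset\mathcal L$ we have
\[
\psi=0,\qquad\psi_t=\epsilon(v_Y-v_X)=-\epsilon v_X\ne0.
\]
This contradicts Proposition \ref{nec}. A strong solution with radial data is radial by Lemma \ref{uniq}, so part (a) is proved.

For part (b) we return to the variables of \eqref{CP}, in which the speed of propagation is at most $1$. Let $R_j\doteq2^{-j}$, and let $(f_0^j,f_1^j)$ be given by (a) with $R=\delta=R_j$, $T=1+R_j$ and $N=j$. Choose a bounded sequence $x_j$ such that the balls $x_j+B_{5R_j}$ are disjoint, and set
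\[
u_i\doteq\sum_{j\ge1}j\,f_i^j(\cdot-x_j)\in\mathcal C_0^\infty(\R^n),\qquad i=0,1.
\]
Suppose that $u$ is a global strong solution for $\varepsilon=1/j$. By Lemma \ref{uniq}, it vanishes for $2R_j<|x-x_j|<3R_j$ and $t<1+R_j$. Its restriction to $|x-x_j|<3R_j$, extended by zero and translated, is then a strong solution on $[1,1+R_j)$ with data $(f_0^j,f_1^j)$. This contradicts (a), and Theorem \ref{T2} is proved.

\section{Final remarks}\label{S6}

The only dimension in which we do not decide $(\star)$ is $n=10$. The proof of Theorem \ref{T1} works whenever \eqref{cA} holds, and for $n=10$ this covers $p<\frac32$ and $p\ge\frac{11}3$. Thus the open part for $n=10$ is contained in the range
\[
(\mu-k)(p-1)<4k,\qquad\tfrac32\le p<\tfrac{11}3,\qquad p\ne2.
\]

For $n\ge11$ we do not treat the borderline $\gamma=p+1$. We also do not cover all exponents with $\gamma<p+1$ when $(\mu-k)(p-1)<4k$.

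Theorem \ref{T2} does not exclude nonradial weak solutions outside $L^{p_*}_\loc$, a class in which we have no uniqueness. Finally, its data are special, since they make the solution vanish along a characteristic segment. It would be interesting to know whether $(\star)$ holds for generic smooth data in a larger range of dimensions.

\end{document}
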